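\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sO}{\mathscr O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\RF}{\mathbf{RF}}
\newcommand{\MF}{\mathbf{MF}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\RSC}{\mathbf{RSC}_{\mathrm{Nis}}}
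\newcommand{\HI}{\mathbf{HI}_{\mathrm{Nis}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Reciprocity sheaves as Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a reciprocity sheaf over a perfect field is the same thing as a Mackey functor on finitely generated fields which satisfies descent along $K\subset K(t)$ and a generic form of Rosenlicht's modulus condition. Regular sections, specialization maps and global moduli are all constructed from restrictions and traces, without resolution of singularities. Voevodsky's homotopy invariant sheaves with transfers have a description of the same kind. It follows that in characteristic zero the reciprocity functors of Ivorra and R\"ulling are exactly the reciprocity sheaves of Kahn, Saito and Yamazaki.
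\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Fix a perfect field $k$. B.~Kahn \cite{Ka} proposed to take the Rosenlicht--Serre modulus condition \cite[III]{Se} as the common property of commutative algebraic groups and homotopy invariant theories. Two categories grew out of this proposal. The \emph{reciprocity functors} of F.~Ivorra and K.~R\"ulling \cite{IR} are defined only on fields and on regular curves over fields. They carry the K-groups $\mathrm T(\sM_1,\dots,\sM_n)$, and they were offered as an approximation to a theory on all smooth schemes. That theory, the \emph{reciprocity sheaves} of B.~Kahn, S.~Saito and T.~Yamazaki \cite{KSY1,KSY2}, asks for much more. A section on $X$ can be pulled back to every smooth $X$-scheme, and a single divisor at infinity bounds its ramification on all curves at once.

We show that this additional structure comes for free. In fact even the curves can be dropped from the data: a reciprocity sheaf is a functor on fields, with traces, that has two properties.

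\section*{\itshape Description of the two conditions}

A Mackey functor $M$ assigns an abelian group to each finitely generated field over $k$, with restrictions for all extensions and traces for finite ones. Let $C$ be a curve over such a field $K$, let $b\in M(K(C))$, and let $L/K$ be an extension. A priori $b$ has no value at a closed point of $C$. But if a closed point $x$ of $C_L$ lies over the generic point of $C$, then $K(C)\subset\kappa(x)$, and we can restrict $b$ to $\kappa(x)$ and take the trace to $L$. We call such points \emph{dominant}. Thus $b(z)\in M(L)$ is defined for every zero-cycle $z$ made of dominant points. The two conditions are the following.

\begin{enumerate}
\item[(D)] For every $K$ the sequence $M(K)\to M(K(t))\rightrightarrows M(K(t,t'))$ is an equalizer.
\item[(R)] For every generically smooth projective curve $C/K$ and every $b\in M(K(C))$, there is a finite subscheme $\fm\subset C$ such that $b(\Div f)=0$ whenever $L/K$ is an extension, $f\in L(C)^\times$ is congruent to $1$ modulo $\fm_L$, and $\Div f$ consists of dominant points.
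\end{enumerate}

\section*{\itshape Main results}

Write $\MF$, $\RF$ and $\RSC$ for the categories of Mackey functors, reciprocity functors and Nisnevich reciprocity sheaves. Let $\HI\subset\RSC$ be the category of homotopy invariant Nisnevich sheaves with transfers.

\begin{introthm}[see Theorem \ref{main} and Corollary \ref{corHI}]
Restriction to fields is a fully faithful functor $\RSC\to\MF$. Its essential image consists of the Mackey functors satisfying \textup{(D)} and \textup{(R)}. Among these, $\HI$ corresponds to the functors for which every element of every $M(K(t))$ has a reduced modulus on $\P^1_K$.
\end{introthm}

Consequently any Mackey functor with these two properties extends uniquely to a reciprocity sheaf, and S.~Saito's purity theorem and Cousin resolution \cite{Sa} apply to it. For reciprocity functors we obtain a converse to \cite[Theorem 5.7]{RSY}.

\begin{introthm}[see Theorem \ref{thmRF}]
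Every reciprocity functor agrees, on all fields and all smooth curves over fields, with a unique reciprocity sheaf. If $k$ has characteristic zero, restriction is an equivalence of categories
\[\RSC\xrightarrow{\ \sim\ }\RF.\]
\end{introthm}

In particular the K-groups $\mathrm T(\sM_1,\dots,\sM_n)$ extend to all smooth schemes. In positive characteristic, $\RSC$ is equivalent to the category of reciprocity functors whose stalk and specialization map at a point of a curve depend only on the local ring. This is a condition only at regular points that are not smooth, and we do not know whether it is automatic.

\begin{introcor}[see Corollary \ref{corcurve}]
A Nisnevich sheaf with transfers whose sections are determined at generic points is a reciprocity sheaf as soon as it satisfies the modulus condition on each curve separately.
\end{introcor}

\begin{introcor}[see Corollary \ref{cormult}]
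Let $F_1,\dots,F_n,G$ be reciprocity sheaves. Every family of multilinear maps $\prod_iF_i(K)\to G(K)$ on fields that commutes with restriction and satisfies the projection formula comes from a unique morphism $F_1\otimes_{\PST}\dots\otimes_{\PST}F_n\to G$.
\end{introcor}

So a symbol between homotopy invariant sheaves satisfies Weil reciprocity as soon as it satisfies the projection formula.

The closest earlier results are the descriptions of sheaves by data on fields due to M.~Rost \cite{Ro}, F.~D\'eglise \cite{De} and F.~Morel \cite{Mo}. There, residue or specialization maps are part of the data, and they are subject to axioms. Here they have to be constructed. Functors on fields without specialization maps, and their relation to sheaves, are studied by U.~Jannsen and M.~Rovinsky \cite{JR} in the language of smooth representations.

The proof has three parts. In \S1 we define regular elements and their values on a fixed curve. This uses the local symbols of \cite{Se,Ka,IR}, and a version with generic parameters of the moving technique of \cite{SV,Vo}. A discrete valuation ring is a local ring of many curves, over different fields, and (R) says nothing about how these are related. In \S2 we show, by a comparison of pencils on a surface, that they all give the same specialization map. This produces the sheaf. In \S3 we bound the ramification uniformly. For transversal arcs the bound comes from invariance under small deformations, in the spirit of \cite{AS}. It passes to complete intersections by specialization, and to arbitrary curves by linkage, where the Jacobian ideal controls the singularities of the compactification.

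\section*{\itshape Conventions and notations}

\begin{enumerate}
\item A \emph{field} is a finitely generated extension of $k$, and all maps are over $k$. A \emph{curve} over $K$ is a reduced, separated, generically smooth $K$-scheme of finite type and of pure dimension one. We write $K(X)$ for the product of the residue fields at the generic points of $X$.

\item Mackey functors are those of \cite[\S1.3]{IR}: additive contravariant functors on spectra of finite products of fields, with finite correspondences as morphisms. Equivalently, they have restrictions and traces satisfying the base change formula, and restriction followed by trace is multiplication by the degree.

\item Let $X$ be a reduced $K$-scheme of finite type and $L/K$ an extension. A point of $X_L$ is \emph{dominant} (over $K$) if it maps to a generic point of $X$. A cycle or subscheme is dominant if its generic points are. For $b\in M(K(X))$ and a dominant zero-cycle $z=\sum n_x[x]$ on $X_L$ we put $b(z)=\sum n_x\Tr_{\kappa(x)/L}(x^*b)$. This is compatible with extension of $L$ and with traces.

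\item A \emph{generic} member of a linear or affine space of forms is one whose coordinates are new variables. We write $K(s)$ for the field generated by the coordinates of a form $s$, and $V(s)$ for its zero scheme. The letter $\tau$ denotes a tuple of new variables. For a local ring $(\sO,\mathfrak n)$ we put $\sO(\tau)=\sO[\tau]_{\mathfrak n\sO[\tau]}$.

\item The two definitions of Nisnevich reciprocity sheaves in \cite{KSY1} and \cite{KSY2} agree by \cite[Theorem 2]{KSY2}. We use the following facts.
\begin{enumerate}
\item[(K1)] Let $\bar X$ be proper and integral, and let $Y$ be an effective Cartier divisor with smooth affine complement $X$. A section $a\in F(X)$ of a presheaf with transfers has modulus $Y$ if and only if $a\colon\Z_{\rm tr}(X)\to F$ factors through a certain quotient $h(\bar X,Y)$, and this quotient has reciprocity \cite[Theorem 2]{KSY1}.
\item[(K2)] Reciprocity passes to direct sums, subpresheaves and quotient presheaves. It is preserved by Nisnevich sheafification, and a reciprocity presheaf that vanishes on all fields sheafifies to zero \cite[Theorems 6 and 7]{KSY1}.
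\item[(K3)] The restriction $\hat F$ of $F\in\RSC$ to fields and to regular one-dimensional schemes of finite type over fields is a reciprocity functor \cite[Theorem 5.7]{RSY}.
\end{enumerate}
\end{enumerate}

\section{Mackey functors with moduli}

\subsection{The modulus condition}

\begin{definition}
Let $M$ be a Mackey functor, $C$ a projective curve over $K$, and $b\in M(K(C))$. A \emph{modulus} for $b$ is a finite closed subscheme $\fm\subset C$, whose support contains the non-smooth points, with the property stated in (R). Here $f\equiv1$ modulo $\fm_L$ means that $f$ is regular along $\fm_L$ and restricts to $1$ on it.
\end{definition}

A finite subscheme containing a modulus is a modulus. Let $C'\to C$ be finite and birational. After thickening over the non-smooth points of $C$, so as to absorb the conductor, a modulus on one of the two curves gives a modulus on the other. Thus the choice of projective model does not matter.

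Condition (D) extends to several variables. Indeed, $M(K)\to M(K(\tau))$ is injective by induction. If $b(\tau)=b(\tau')$ for independent tuples $\tau,\tau'$, then $b(\tau)$ is unchanged when only its last variable is replaced by a new one, so it descends one variable at a time. We will often check identities after a purely transcendental extension.

\emph{Until the end of \S3, except in \S\ref{secRF}, $M$ is a Mackey functor satisfying \textup{(D)} and \textup{(R)}.}

\subsection{Symbols and values}

\subsubsection{}\label{symbols}
Let $\fm$ be a modulus for $b$. Let $\Pic(C_L,\fm)$ be the group of line bundles on $C_L$ with a trivialization along $\fm_L$. Over some $L(\tau)$ every class is represented by a dominant divisor. To see this, twist by a large multiple of an ample divisor disjoint from $\fm_L$ and take the generic section lifting the trivialization. Then do the same for the trivial class and subtract.

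Two dominant representatives differ by $\Div f$ with $f\equiv1$, so $b$ takes the same value on them. By (D) this value lies in $M(L)$. We obtain homomorphisms
\[\tilde b\colon\Pic(C_L,\fm)\to M(L)\]
that agree with $b$ on dominant divisors. They are compatible with extension of $L$, with traces in $L$, and with enlarging $\fm$.

Let $P$ be a smooth closed point of $C_L$, and let $g\ne0$ be an element of the completed function field at $P$. Gluing trivial bundles by $g$ gives a class $[g]_P\in\Pic(C_L,\fm)$, equal to $v_P(g)[P]$ if $P\notin\fm_L$. The \emph{local symbol}
\[(b,g)_P=\tilde b([g]_P)\in M(L)\]
does not depend on $\fm$. It vanishes on the higher unit group $U_P^{(n)}$ for large $n$.

Suppose that $\fm'\subset\fm$ agrees with $\fm$ at the non-smooth points. The kernel of $\Pic(C_L,\fm)\to\Pic(C_L,\fm')$ is generated by the classes $[g]_P$, where $P$ is smooth and $g$ is a unit congruent to $1$ modulo $\fm'_L$. Hence $\fm'$ is a modulus if and only if the corresponding symbols vanish for all $L$.

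\begin{definition}
Let $P$ be a smooth closed point of a curve $C/K$. We say that $b$ is \emph{regular} at $P$ if it has a modulus, on some compactification, that avoids $P$. Equivalently, for all $L$ the symbols at the points of $C_L$ over $P$ vanish on units. Otherwise $P$ is a \emph{pole} of $b$. If $b$ is regular at $P$, its \emph{value} $b[P]\in M(\kappa(P))$ is the image under $\tilde b$ of the tautological rational point of $C_{\kappa(P)}$.
\end{definition}

Compatibility with traces gives $\tilde b(Q)=\Tr_{\kappa(Q)/L}(b[P]|_{\kappa(Q)})$ for $Q\in C_L$ over $P\notin\fm$. By \ref{symbols}, $b$ has a modulus supported on its poles and the non-smooth points.

\begin{lemma}\label{formal}
Let $C/K$ be a smooth curve, $P$ a closed point, and $b\in M(K(C))$.
\begin{enumerate}
\item On $C_L$, the element $b$ is regular at every dominant closed point $Q$, with value $Q^*b$. Regularity at $P$ and values are preserved by extension of $K$, and regularity can be checked after a purely transcendental extension. Both are unchanged if $C$ is viewed over a subfield $K_0$ with $K/K_0$ finite and separable.
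\item Let $\phi\colon C'\to C$ be a finite flat morphism of smooth curves. If $b$ is regular at $P$, then $\phi^*b$ is regular above $P$, and its values are the restrictions of $b[P]$. If $b'\in M(K(C'))$ is regular at all $P'$ above $P$, then $\phi_*b'$ is regular at $P$, with value $\sum e(P'/P)\Tr_{\kappa(P')/\kappa(P)}b'[P']$.
\item Assume moreover that $\phi$ is \'etale at a point $P'$ above $P$ with $\kappa(P')=\kappa(P)$. Then $b$ is regular at $P$ if $\phi^*b$ is regular at $P'$. If $b'$ is regular at the other points above $P$, then it is regular at $P'$ if and only if $\phi_*b'$ is regular at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \ref{symbols} and (D). For its last assertion, note that $C\otimes_{K_0}L$ is a disjoint union of base changes of $C/K$.

For (2) and (3), pass to regular projective models. Pullback and norm act on the groups $\Pic(-,\fm)$, and on dominant divisors we have $(\phi^*b)(z)=b(\phi_*z)$ and $(\phi_*b')(z)=b'(\phi^*z)$. So over every extension of $K$
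\begin{equation}\label{pushpull}
(\phi^*b,g)_{P'}=(b,\Nm g)_P,\qquad(\phi_*b',g)_P=\sum_{P'\mapsto P}(b',\phi^*g)_{P'},
\end{equation}
where $\Nm$ is the local norm. All the claims follow.
\end{proof}

\subsection{Moving into generic position}

\begin{lemma}\label{movecurve}
Let $\bar C/K$ be a projective curve and $\fm$ a finite subscheme such that $C=\bar C\setminus\fm$ is smooth and affine. There are closed subschemes $Z^\pm\subset C\times\A^N\times C$, finite and flat over the product of the first two factors, such that for all $L/K$ and $x\in C(L)$:
\begin{enumerate}
\item[(a)] the fibres over any $(x,\tau_0)$ with $\tau_0\in\A^N(L)$ satisfy $[Z^+_{x,\tau_0}]-[Z^-_{x,\tau_0}]=[x]$ in $\Pic(\bar C_L,\fm)$;
\item[(b)] $Z^\pm_x\subset\A^N\times C_L$ is smooth over $C_L$ and generically \'etale over $\A^N_L$.
\end{enumerate}
If $K=k(S)$, these schemes spread out to a smooth relative curve $U$ over an open subset of $S$, so that \textup{(b)} holds in the fibre through every point of $U$.
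\end{lemma}

\begin{proof}
Let $H\subset C$ be an ample effective divisor on $\bar C$. On $C\times\bar C$ put $\sL^-=\sO(C\times nH)$ and $\sL^+=\sL^-(\Delta)$, with canonical sections $\sigma^\pm$. For large $n$, finitely many sections $e_j^\pm$ of $\sL^\pm$ vanishing on $C\times\fm$ generate the first order jets along the second factor at every point of $C\times C$.

Let $Z^\pm$ be the zero scheme of $\sigma^\pm+\sum_j\tau_je_j^\pm$. It avoids $\fm$, so it is a finite relative Cartier divisor, and (a) holds. The scheme $Z_x^\pm$ is an affine space bundle over $C_L$. The locus where the section vanishes to order two has dimension at most $N-1$, which gives (b). Generation of jets spreads out.
\end{proof}

\begin{proposition}\label{move}
Let $X$ be a smooth connected $k$-scheme and $a\in M(k(X))$. There are a dense open $U\subset X$ and a signed sum $\Gamma=\sum\pm Z_j$ of finite flat $U\times\A^N$-schemes, each with a morphism to $X$, such that for all $L$ and $x\in U(L)$:
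\begin{enumerate}
\item[(a)] $Z_{j,x}$ is smooth over $X_L$ and generically \'etale over $\A^N_L$; in particular the fibre over $(x,\tau)$ defines a dominant cycle $\Gamma(x)$ on $X_{L(\tau)}$;
\item[(b)] $a(\Gamma(x))=a(x)$ if $x$ is dominant.
\end{enumerate}
\end{proposition}

\begin{proof}
Shrink $X$ so that it has \'etale coordinates $t_1,\dots,t_d$. Let $p_i\colon X\to\A^{d-1}$ forget $t_i$. Starting from $U_{d+1}=X$, choose for $i=d,\dots,1$ a modulus for $a$ on a compactification of the generic fibre of $p_i$, with affine complement contained in $U_{i+1}$. Spread out Lemma \ref{movecurve} to an open $U_i\subset U_{i+1}$. Put $U=U_1$, and compose the $d$ moves in the order $1,\dots,d$, by fibre products and with independent parameters.

Property (b) holds at each step by Lemma \ref{movecurve}(a), and generic \'etaleness is preserved. Let $Z_x^{(i)}$ be one of the schemes obtained after $i$ steps. The map $Z_x^{(i)}\to Z_x^{(i-1)}\times\A^1$ given by $t_i$ is smooth, and the $i$-th step does not change the other coordinates. By induction $(t_1,\dots,t_i)$ is smooth on $Z_x^{(i)}$. The case $i=d$ gives (a).
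\end{proof}

\subsection{Reciprocity functors}\label{secRF}

Recall from \cite[\S1.5]{IR} that a reciprocity functor $\sM$ is a Nisnevich sheaf with transfers on the regular schemes of dimension at most one that are separated and of finite type over a field. For connected $C$, the groups $\sM(C')$ with $C'\subset C$ dense open inject into the value at the generic point and exhaust it. The modulus condition reads as follows.
\begin{enumerate}
\item[(MC)] For $b\in\sM(C)$ there is a divisor $\fm$ on the regular compactification $\bar C$, with support $\bar C\setminus C$, such that $\sum_{P\in C}v_P(f)\Tr s_P(b)=0$ for all $f\equiv1$ modulo $\fm$.
\end{enumerate}
Here $s_P$ is the pullback to $P$, and the traces are taken to $H^0(\bar C,\sO)$. Nothing is required of $\fm$ after base change.

\begin{proposition}\label{propRF}
The Mackey functor $M$ underlying a reciprocity functor $\sM$ satisfies \textup{(D)} and \textup{(R)}. For a smooth curve $C/K$, the group $\sM(C)$ consists of the elements of $M(K(C))$ that are regular at all closed points, and $s_P(b)=b[P]$.
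\end{proposition}

\begin{proof}
Every dense open subset of an affine space over $K$ carries a zero-cycle of degree one. Evaluation on such cycles shows that $M(K)\to M(K(t))$ is injective. If $b(t)=b(t')$, evaluating the variable $t'$ shows that $b$ comes from $M(K)$. This is (D).

Let $C$ be smooth and connected, and let $b\in\sM(C)$. Apply (MC) over $K(u)$, where $u$ is a variable. This gives a divisor supported on the boundary, hence of the form $\fm_{K(u)}$ with $\fm\subset\bar C$. For $f\equiv1$ modulo $\fm_L$ put
\[\chi(f)=\sum_{P\in C_L}v_P(f)\Tr_{\kappa(P)/L}s_P(b).\]
We claim that $\chi=0$. If $C=\bar C$ this is (MC). Otherwise let $I$ be the ideal of $\fm$ in the semilocal ring of $\bar C$ along $\fm$, and let $I_L$ be its analogue over $L$. By (MC) on the normalization of $\bar C_L$, the homomorphism $\chi$ kills $1+I_L^j$ for large $j$. We may assume that $L$ is transcendental over $K$. Then every element of $L$ is a sum of two transcendental elements. So $(1+I_L^j)/(1+I_L^{j+1})$ is generated by the functions $1+ve$ with $e\in I^j$ and $v\in L$ transcendental. These come from $K(u)$ by $u\mapsto v$, so $\chi$ kills them. The claim follows. It gives (R), and shows that $b$ is regular on $C$ with $b[P]=s_P(b)$.

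Conversely, let $b\in M(K(C))$ be regular at $P$. Apply Lemma \ref{movecurve} to a nonempty modulus avoiding $P$, and choose a dense open $C'$ in its complement with $b\in\sM(C')$. The parameters for which the fibres of $Z^\pm$ over $P$ lie in $C'$ form a dense open subset of $\A^N_K$. Evaluate $Z^+-Z^-$ on a zero-cycle of degree one in this subset. We get a finite correspondence $\gamma$ from a neighbourhood $V$ of $P$ to $C'$. By Lemma \ref{movecurve}(a) and the previous paragraph, $\gamma^*b=b$ at the generic point. So $b\in\sM(V)$, and we conclude by the sheaf property.
\end{proof}

\section{Construction of the specialization maps}

\subsection{Two fibrations on a surface}

\begin{proposition}\label{surface}
Let $X$ be a smooth connected surface over $K$, let $Z\subset X$ be a prime divisor, and let $b\in M(K(X))$. Let $x,y\colon X\to\A^1_K$ be smooth morphisms whose restrictions to $Z$ are dominant, so that $Z$ defines a closed point on both generic fibres. If $b$ is regular at this point on the generic fibre of $x$, then it is regular there on the generic fibre of $y$, and the two values in $M(K(Z))$ agree.
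\end{proposition}

\begin{proof}
By Lemma \ref{formal}(1) we may assume that $X$ is geometrically integral. After shrinking around the generic point of $Z$, it is open in a normal projective surface $\bar X$. If $s$ is a form and $V(s)\subset\bar X_L$ is a dominant curve, we write $b_s$ for the restriction of $b$ to its generic points.

Say that a finite map $\pi\colon V(s)\to\P^1$ \emph{isolates} a closed point $P$ if it is \'etale at $P$ with trivial residue extension, and the other points of the fibre through $P$ are smooth and are not poles. By Lemma \ref{formal}(3), $P$ is then a pole of $b_s$ exactly when $\pi(P)$ is a pole of $\pi_*b_s$.

A generic pencil, that is, a ratio of two generic forms of equal positive degree, isolates every smooth closed point $P$ of $V(s)$. Indeed, it is \'etale and injective on the geometric points over $P$. The other points of the fibre are transcendental over the field of definition of $s$, so Lemma \ref{formal}(1) applies to them.

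\smallskip
\emph{Step 1: isolated poles do not move.} Let $K'/K$ be purely transcendental, and let $\pi\in K'(X)$ satisfy $d\pi\ne0$. Let $H_\pi\subset\bar X_{K'(\lambda)}$ be the closure of the generic fibre $\pi=\lambda$. Its closed points are not dominant over $K'$. So there is a nonzero form $\delta$ over $K'$ such that $H_\pi\cap V(\delta)$ is a modulus for $b$.

Let $m\geq\deg\delta$. Take generic forms $s'$ and $w$ of degrees $m$ and $m-\deg\delta$, and put $s=s'-\delta w$. Then $s$ is generic as well, and $s'/s$ is congruent to $1$ modulo the modulus on $H_\pi$. Therefore
\[\pi_*b_{s'}=b(H_\pi\cap V(s'))=b(H_\pi\cap V(s))=\pi_*b_s.\]
The right hand side is defined over $K'(s)$. This proves the first of the following two statements, and the second holds because $w$ is generic over $K'(s)$.
\begin{enumerate}
\item[(i)] If $\pi$ isolates a pole $P$ of $b_{s'}$, then $\pi(P)$ is algebraic over $K'(s)$.
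\item[(ii)] No point of $V(s')\setminus V(\delta)$ is algebraic over $K'(s)$.
\end{enumerate}
Note that $K'(s',w)$ is purely transcendental over $K(s')$, so poles of $b_{s'}$ remain poles over it.

\smallskip
\emph{Step 2: for $s'$ generic of large degree, no pole of $b_{s'}$ lies over the generic point of $X$ or of $Z$.} Let $\pi_1,\pi_2$ be independent generic pencils of linear forms, let $K'$ be their field of definition, and choose $\delta$ for both. Suppose that $P$ is a pole which is dominant over $K$. It is algebraic over $K(s')$, so it remains dominant over $K'$, and both pencils isolate it. The map $(\pi_1,\pi_2)$ is generically finite. So $P$ is algebraic over $K'(s)$ by (i), which contradicts (ii).

Next take $K'=K$ and $\pi=x$. By hypothesis we can choose $\delta$ not vanishing identically on $Z$. Let $P\in V(s')$ lie over the generic point of $Z$, and let $P_1$ be a geometric point over $P$. The form $s'$ is generic among those vanishing at $P_1$. Hence $V(s')$ is transversal to the fibre of $x$ at $P_1$, and contains no other point algebraic over $K(P_1)$. The other geometric points of $V(s')$ in that fibre are therefore dominant over $K$. They are smooth by Bertini's theorem, and we have just seen that they are not poles. Thus $x$ isolates $P$. Since $P$ is algebraic over $K(x(P))$, statements (i) and (ii) show that it is not a pole.

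Fix such a degree $m\geq2$, and put $\nu=\dim H^0(\bar X,\sO(m))$. We have shown that there is a form $\delta_0$ over $K$, not vanishing identically on $Z$, with the following property:
\begin{equation}\label{fixed}
\text{if $h$ is generic of degree $m$ over $K$, then $V(h,\delta_0)$ is a modulus for $b_h$.}
\end{equation}
A point $Q\in V(h)$, over any extension, is dominant on the curve $V(h)/K(h)$ if and only if $\trdeg_KK(h,Q)=\nu+1$.

\smallskip
\emph{Step 3: regularity.} Let $C\subset X_L$ be an integral dominant curve, and let $P\notin V(\delta_0)$ be a smooth closed point of $C$. We show that $b|_C$ is regular at $P$.

Let $s$ be generic among the forms of a large degree that vanish on $C$. Put $s'=s+\delta_0w$ with $w$ generic, and let $L'=L(s,w)$. By Bertini's theorem $V(s)$ and $V(s')$ are curves, and their components other than the closure of $C$ are dominant over $L$. Moreover $V(s)$ coincides with $C$ near $P$, the set $V(s,\delta_0)$ is finite, and $P\notin V(s')$.

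Let $\pi$ be a generic pencil of degree $m$ over $L'$. Its generic member $h$ is generic over $L'$, so $V(h)$ avoids $V(s,\delta_0)$. A point $Q$ of $V(h,s)$ or $V(h,s')$ is dominant in $X$, and $h$ is generic among the forms vanishing at $Q$. So $Q$ is dominant on $V(h)/K(h)$. Now \eqref{fixed} gives
\begin{equation}\label{compare}
\pi_*b_s=b(V(h,s))=b(V(h,s'))=\pi_*b_{s'}.
\end{equation}
The points of $V(s')$ over $\pi(P)$ are transcendental over $L'$, so the right hand side is regular at $\pi(P)$. As $\pi$ isolates $P$ on $V(s)$, the claim follows.

\smallskip
\emph{Step 4: values.} Assume in addition that $P$ is $L$-rational and not algebraic over $K$. We show that $(b|_C)[P]$ does not depend on $C$.

Let $H=V(h)$ now be the member of the pencil $\pi$ through $P$. The form $h$ is generic among those vanishing at $P$. Since $P$ is not algebraic over $K$, it is also generic over $K$, so \eqref{fixed} applies to $H$. Write $H\cap V(s)=[P]+R$. Evaluating \eqref{compare} at $\pi(P)$ gives
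\[(b|_C)[P]+b(R)=b(H\cap V(s')).\]
On the other hand, $H\cap V(s')$ is dominant on $H$, because $w$ is generic. So \eqref{fixed} gives
\[b_h[P]+\tilde b_h(R)=b(H\cap V(s')).\]
The points of $R=\sum n_Q[Q]$ are dominant in $X$. For any smooth closed point $Q$ of a curve $C'\subset X_L$ with $Q$ dominant in $X$, put $\epsilon(C',Q)=(b|_{C'})[Q]-Q^*b$. Subtracting the two equations, we get
\begin{equation}\label{defect}
(b|_C)[P]-b_h[P]=\sum_Qn_Q\Tr\epsilon(H,Q).
\end{equation}
Each $Q$ lies over a generic point of $V(s)$, and $h$ is generic among the forms vanishing at $P$ and $Q$.

First consider the special case in which $P$ is dominant over $K$ and $C$ is dominant over $K(P)$. Then $P$ is dominant on $H/K(h)$, so $b_h[P]=P^*b$. Each pair $(P,Q)$ is a generic point of $X\times X$, so
\[\trdeg_KK(h,P,Q)=4+(\nu-2)=\nu+2.\]
As $P$ lies on $H$, it follows that $\trdeg_KK(h,Q)=\nu+1$. Hence $Q$ is dominant on $H/K(h)$, and $\epsilon(H,Q)=0$. By \eqref{defect} we have $\epsilon(C,P)=0$ in the special case.

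In general, the forms of degree $m\geq2$ through $P$ and $Q$ have no base curve. So $H$ is dominant over $K(Q)$. After extension of scalars to $\kappa(Q)$, the pair $(H,Q)$ is therefore in the special case, and $\epsilon(H,Q)=0$. Thus $(b|_C)[P]=b_h[P]$, which does not involve $C$.

Finally, apply Step 3 to the generic fibre of $y$. Then apply Step 4 to $L=K(Z)$, the generic point $P$ of $Z$, and the fibres of $x$ and $y$ through $P$.
\end{proof}

\subsection{Discrete valuation rings}

\subsubsection{}\label{bases}
A \emph{geometric valuation ring} $\sO$ is the local ring of a smooth $k$-scheme at a point of codimension one. Let $E$ be its fraction field, $\kappa$ its residue field, $\varpi$ a uniformizer, and $n=\trdeg_k\kappa$. A \emph{base} of $\sO$ is a subfield $K\subset\sO$ such that $\sO$ is the local ring of a smooth $K$-curve at a closed point.

Call $u_1,\dots,u_n\in\sO$ \emph{admissible} if their residues are algebraically independent and the $du_i$ are linearly independent in $\Omega^1_{\sO/k}\otimes\kappa$. Then $k(u)$ is a base, and every base is finite and separable over one of this form. Any lift of a separating transcendence basis of $\kappa$ is admissible, so bases exist.

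\begin{lemma}
Whether $b\in M(E)$ is regular at the closed point of $\sO$, and its value there, do not depend on the base.
\end{lemma}

\begin{proof}
By Lemma \ref{formal}(1) it suffices to compare admissible tuples. If two of them differ only in the first entry, Proposition \ref{surface} applies over $k(u_2,\dots,u_n)$. Any two admissible tuples are joined by a chain of changes of one entry. Indeed, the $d\bar u_i$ span a subspace of codimension at most one in $\Omega^1_{\kappa/k}$, so one change turns them into a basis. Two such bases are joined by the exchange lemma.
\end{proof}

We write $M(\sO)\subset M(E)$ for the subgroup of regular elements, and $s_\sO\colon M(\sO)\to M(\kappa)$ for the value. By Lemma \ref{formal}, membership in $M(\sO)$ and the value can be computed over $\sO(\tau)$, and also over any Nisnevich neighbourhood. We extend the notation to henselizations by direct limits.

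\begin{proposition}\label{dvr}
Let $\sO$ be a geometric valuation ring.
\begin{enumerate}
\item If $K\subset\sO$ is any subfield and $a\in M(K)$, then $a|_E\in M(\sO)$ and $s_\sO(a|_E)=a|_\kappa$.
\item If $\sO\subset\sO'$ is a local inclusion of geometric valuation rings, then restriction maps $M(\sO)$ to $M(\sO')$, compatibly with values.
\item Let $E'/E$ be finite, and let $\sO_i$ be the extensions of $\sO$ to $E'$, with residue fields $\kappa_i$ and ramification indices $e_i$. If $b\in\bigcap_iM(\sO_i)$, then $\Tr_{E'/E}b\in M(\sO)$, and its value is $\sum_ie_i\Tr_{\kappa_i/\kappa}s_{\sO_i}(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{formal}(2), statement (3) holds if $\sO$ and the $\sO_i$ have a common base. This is the case if the $\kappa_i/\kappa$ are separable.

(1) If $\kappa/K$ is separable, then $K$ is contained in a base, and the claim holds because principal divisors have degree zero. In general write $K=k(X)$, and apply Proposition \ref{move} to the point $x\in U(\sO)$ given by the inclusion. Over $\sO(\tau)$ the $Z_j$ become finite \'etale algebras. Each of them receives a map from $K$, and its residue fields are separable over $K$ by Proposition \ref{move}(a). By the cases already treated, $a|_{E(\tau)}=a(\Gamma(x_E))$ is regular, with value $a(\Gamma(x_\kappa))=a|_{\kappa(\tau)}$.

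(2) Let $b\in M(\sO)$. Choose a base, and apply Lemma \ref{movecurve} to a nonempty modulus avoiding the closed point and to the tautological point of $C(\sO)$. This gives finite \'etale $\sO(\tau)$-algebras $B^\pm$ and homomorphisms $\iota^\pm\colon E\to B^\pm$ such that
\begin{equation}\label{present}
b=\Tr_{B^+}(\iota^+b)-\Tr_{B^-}(\iota^-b)\quad\text{in }M(E(\tau)).
\end{equation}
By (1) and the \'etale case of (3), any expression of this form is regular, and its value is the same expression on the special fibre. Such expressions are stable under base change to $\sO'(\tau)$.

(3) We may assume that $k$ has characteristic $p>0$. By the base change formula we may pass to henselizations. Call an extension \emph{good} if (3) holds for it. Towers of good extensions are good.

Every extension of degree $p$ is good. Indeed, the only case left is that of ramification index one and residue field $\kappa'=\kappa(\bar u_1^{1/p})$, where $u_1,\dots,u_n\in\sO$ lift a $p$-basis of $\kappa$. Write $u_1=\alpha^p+c\varpi$ in the valuation ring $\sO'$ of $E'$. Replacing $u_1$ by $u_1+\varpi$ if necessary, we may assume that $c$ is a unit. The space $\Omega^1_{\sO'/k}\otimes\kappa'$ has the basis $d\alpha,du_2,\dots,du_n,d\varpi$, and $du_1=\bar c\,d\varpi$. So $k(u)$ is a common base.

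Now let $E'/E$ be arbitrary, with ramification index $e$. Suppose that $E_1/E$ is good, with residue field $\kappa_1$, and that all residue fields of the Artin ring $E'\otimes_EE_1$ are good over $E_1$. By (2) and the base change formula, $(\Tr b)|_{E_1}$ is regular. Its value is $(e\Tr_{\kappa'/\kappa}s_{\sO'}(b))|_{\kappa_1}$, by associativity of the composition of correspondences \cite[\S1.1]{IR}. Taking the trace down to $E$, we see that (3) holds for $[E_1:E]\,b$. So it suffices to find two such fields $E_1$ of coprime degrees.

For the first, take the Galois closure of the separable part of $E'/E$, and let $E_1$ be the fixed field of a Sylow $p$-subgroup. Its degree is prime to $p$, so its residue extension is separable. The composita with $E'$ are towers of extensions of degree $p$ over $E_1$.

For the second, take a base $K$ and put $E_1=E\cdot K^{1/q}$, where $q$ is a large power of $p$. This is a tower of extensions of degree $p$. Over the perfect closure of $K$, normal curves are smooth and their closed points are \'etale, and these properties descend to a finite level. So for large $q$ the residue field of $E'E_1$ is separable over $K^{1/q}$, and $E'E_1/E_1$ is good.
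\end{proof}

\subsection{The associated sheaf}

\begin{definition}
For a smooth $k$-scheme $X$, let $F_M(X)$ be the group of families $a=(a_x)\in\prod_{x\in X}M(\kappa(x))$ with the following property. For every geometric valuation ring $\sO$ and every $\gamma\in X(\sO)$, we have
\[a(\gamma_E)\in M(\sO)\quad\text{and}\quad s_\sO(a(\gamma_E))=a(\gamma_\kappa).\]
\end{definition}

Such a family can be evaluated, by restriction and trace, on every zero-cycle of every $X_L$. Its pullback to a smooth curve is regular at all closed points, and its values are those given by the family.

\begin{proposition}\label{sheaf}
$F_M$ is a Nisnevich sheaf with transfers. For connected $X$ the map $F_M(X)\to M(k(X))$ is injective, and $\varinjlim_UF_M(U)=M(k(X))$, where $U$ runs through the dense open subsets of $X$.
\end{proposition}

\begin{proof}
For a finite correspondence $z$ from $Y$ to $X$ put $(z^*a)_y=a(z\circ y)$. This family lies in $F_M(Y)$, by Proposition \ref{dvr}(3) applied to the normalized components of $z\circ\gamma$. Families satisfy Nisnevich descent, and the condition defining $F_M$ is Nisnevich local. Every point of $X$ is reached from the generic point through a chain of geometric valuation rings, given by a regular system of parameters. This proves the injectivity.

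Let $a\in M(k(X))$, and take $U$ and $\Gamma$ as in Proposition \ref{move}. For $x\in U$ put $a_x=a(\Gamma(x))\in M(\kappa(x)(\tau))$. By Proposition \ref{dvr}(1) and (3), this family is regular and compatible with specialization along $\sO(\tau)$, for every point of $U(\sO)$. The family $a_x(\tau)-a_x(\tau')$ vanishes at the generic point, by Proposition \ref{move}(b). By specialization it vanishes everywhere. So (D) gives $a_x\in M(\kappa(x))$, and we have found a section of $F_M(U)$ with generic value $a$.
\end{proof}

\section{Existence of a global modulus}

In this section $X$ is a smooth connected affine $k$-scheme of dimension $d\geq1$, and $a\in F_M(X)$. Choose a normal projective compactification $\bar X\subset\P^e$ such that $X$ is the complement of a hyperplane section $D=V(\delta)$.

\subsection{Transversal arcs}

\begin{lemma}\label{arcs}
There is an integer $n\geq1$ with the following property. Let $C/L$ be a smooth connected curve and $P\in C(L)$. Let $\gamma\colon C\to\bar X$ be a morphism that sends $P$ to a generic point of $D$ and is transversal to $D_{\rm red}$ at $P$. Then $(\gamma^*a,U_P^{(n)})_P=0$.
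\end{lemma}

\begin{proof}
It suffices to treat one generic point $\xi$ of $D$. Let $x$ be a uniformizer of $\sO_{\bar X,\xi}$, let $t_2,\dots,t_d$ lift a separating transcendence basis of $\kappa(\xi)$, and put $t_1=x-t_2-\dots-t_d$. The $t_i$ are \'etale coordinates at $\xi$. Each $K_i=k(t_j:j\ne i)$ is a base of $\sO_{\bar X,\xi}$ over which $\kappa(\xi)$ is separable. Let $\bar C_i$ be the regular projective model of $k(X)/K_i$. Choose a modulus $\fm_i$ for $a$ whose complement maps to $X$. Let $n_i$ be its multiplicity at $\xi$, and put $n=\max n_i$.

Let $\sO=\sO^h_{C,P}$, with fraction field $E$ and uniformizer $\varpi$. We claim that if $\gamma'\in\bar X(\sO)$ is congruent to $\gamma$ modulo $\varpi^{n+1}$, then
\begin{equation}\label{close}
a(\gamma_E)-a(\gamma'_E)\in\ker\bigl(s_\sO\colon M(\sO)\to M(L)\bigr).
\end{equation}
Changing one coordinate at a time, we may assume that $\gamma$ and $\gamma'$ agree on $K_i$. They are then sections of $\bar C_i\otimes_{K_i}\sO$. The line bundle of the divisor $\gamma-\gamma'$ has a canonical trivialization along $\fm_{i,E}$. The only component of $\fm_{i,\sO}$ that meets the two sections is $\Spec\sO[x]/(x^{n_i})$. There the trivialization is given by
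\[\frac{x-x(\gamma)}{x-x(\gamma')}=1+\bigl(x(\gamma)-x(\gamma')\bigr)\sum_{j<n_i}\frac{x^j}{x(\gamma')^{j+1}}.\]
Since $x(\gamma')$ is a uniformizer, this is integral and congruent to $1$ modulo $\varpi$. So we get a class in $\Pic(\bar C_{i,\sO},\fm_i)$ with trivial special fibre. By twisting and lifting the trivialization, represent it by a difference $z$ of finite flat divisors disjoint from $\fm_i$. Then $a(\gamma_E)-a(\gamma'_E)=a(z_E)$. This element is regular by Proposition \ref{dvr}(3), with value $a(z_L)=0$. This proves \eqref{close}.

For $c\in L$ and $j\geq n$, let $\theta$ be the $L$-automorphism of $\sO=L[\varpi]^h$ with $\theta\varpi=\varpi(1+c\varpi^j)$. Put $b=a(\gamma_E)$. By \eqref{pushpull} the symbol is defined on $M(E)$ and is invariant under $\theta$. Combining this with \eqref{close} gives
\[(b,\varpi)_P=(\theta b,\theta\varpi)_P=(b,\theta\varpi)_P.\]
So $(b,1+c\varpi^j)_P=0$. These units generate a dense subgroup of $U_P^{(n)}$.
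\end{proof}

\subsection{Complete intersections}

Put $Y=\bar X\times\P^r$, with its Segre embedding, and $q=d+r-1$. We also write $D$, $\delta$ and $a$ for their pullbacks to $Y$. In the next lemma $n$ is the integer of Lemma \ref{arcs}, so it does not depend on $r$.

\begin{lemma}\label{ci}
Let $s=(s_1,\dots,s_q)$ and $t$ be forms of positive degree on $Y_L$. Let $t'=t+\delta^nw$, where $w$ is a section of $\sO(\deg t)(-nD)$. If $V(s,t)$ and $V(s,t')$ are finite and disjoint from $D$, then $a(V(s,t))=a(V(s,t'))$.
\end{lemma}

\begin{proof}
Fix the degrees. The triples $(s,t,w)$ in question form an open subset $W$ of an affine space over $k$. The two universal zero schemes are finite and flat over $W$, since they are finite relative complete intersections in $X\times\P^r\times W$. Both sides of the equality are thus values of sections of $F_M(W)$. By Proposition \ref{sheaf} it suffices to treat the generic point of $W$.

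Since $Y$ is normal and $k$ is perfect, $V(s)$ is then a smooth projective curve over $k(s)$. It meets $D_{\rm red}$ transversally, in separable points lying over generic points of $D$. Over any extension of $k(s)$, the symbol at such a point is the trace of a symbol at a rational point. By Lemma \ref{arcs} and \ref{symbols}, the divisor $nD|_{V(s)}$ is a modulus for $a$. Apply this to the function $t'/t$.
\end{proof}

\subsection{Arbitrary curves}

Since $X$ is smooth, there is an integer $c$ such that $\sO(-cD)$ is contained in the Jacobian ideal $\Fitt_d(\Omega^1_{\bar X/k})$.

\begin{proposition}\label{bound}
Let $C$ be a regular integral projective $L$-scheme of dimension one, not necessarily generically smooth. Let $\phi\colon C\to\bar X$ be a morphism whose image is not contained in $D$. If $f\in L(C)^\times$ is congruent to $1$ modulo $(n+c)\phi^*D$, then $a(\phi_*\Div f)=0$.
\end{proposition}

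\begin{proof}
After a purely transcendental extension we may assume that $L$ is infinite. Embed $C$ in some $\P^r_L$, and hence in $Y_L$. Let $I$ be its ideal and $\sN=I/I^2$. This is an $\sO_C$-module of generic rank $q$.

We first bound its torsion. Put $\P=\P^e_L\times\P^r_L$. Since $C$ is regular, its conormal sheaf $\sN'$ in $\P$ is locally free of rank $e+r-1$. Consider the maps
\[I_{Y_L/\P}\otimes\sO_C\to\sN'\to\Omega^1_{\P/L}|_C.\]
The first has cokernel $\sN$, so its minors of size $e-d$ generate $\Fitt_q(\sN)=\Fitt_0(\sN_{\rm tors})$. The minors of that size of the composite generate the pullback of the Jacobian ideal. Hence $\sO_C(-cD)\subset\Fitt_0(\sN_{\rm tors})$.

Choose general forms $s_1,\dots,s_q$ of large degree in $I$. They give a basis of $\sN/\sN_{\rm tors}$ at the generic point of $C$ and at each point of $C\cap D$. Moreover $V(s)$ has dimension one and meets $D$ in a finite set. Let $J=\Fitt_0(I/(s))$. Then $JI\subset(s)$, so $J$ vanishes on $V(s)$ away from $C$. The ideal $J\sO_C=\Fitt_0(\sN/(s))$ is nonzero, and it contains $\sO_C(-cD)$ at the points of $C\cap D$.

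Now choose a form $t$ of large degree that vanishes neither at a point of $V(s)\cap D$ nor at a generic point of $V(s)$. We require it to vanish to high order at the finitely many points of $C\setminus D$ where $f$ has a pole or $J\sO_C\ne\sO_C$. Then $(f-1)t/\delta^n$ is a section of $J\sO_C(\deg t)(-nD)$. By Serre vanishing it lifts to a section $w$ of $J(\deg t)(-nD)$ on $Y_L$.

The form $t'=t+\delta^nw$ equals $ft$ on $C$, and equals $t$ on the other components of $V(s)$. The scheme $V(s)\setminus D$ is Cohen--Macaulay, and it is reduced at the generic point of $C$. So
\[[V(s,t')]-[V(s,t)]=\Div f,\]
and Lemma \ref{ci} finishes the proof.
\end{proof}

\begin{thm}\label{isRSC}
If $M$ satisfies \textup{(D)} and \textup{(R)}, then $F_M$ is a reciprocity sheaf.
\end{thm}

\begin{proof}
By Proposition \ref{sheaf}, the modulus condition of \cite[\S2.1]{KSY1} for $F_M$ can be checked at the generic points of the base. There it is the statement of Proposition \ref{bound}. So every $a\in F_M(X)$ as above has modulus $(n+c)D$. By (K1) and (K2), the subpresheaf with transfers generated by the sections on affine schemes has reciprocity. Its sheafification is $F_M$, and we conclude by (K2).
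\end{proof}

\section{Comparison theorems}

\subsection{Relation with Mackey functors}

\begin{thm}\label{main}
Restriction to fields is an equivalence from $\RSC$ to the full subcategory of $\MF$ defined by \textup{(D)} and \textup{(R)}. A quasi-inverse is $M\mapsto F_M$.
\end{thm}

\begin{proof}
A morphism of Mackey functors preserves moduli, and therefore regularity and values. So $M\mapsto F_M$ is a functor. It takes values in $\RSC$ by Theorem \ref{isRSC}, and the restriction of $F_M$ to fields is $M$ by Proposition \ref{sheaf}.

Conversely, let $F\in\RSC$, with Mackey functor $M$. By (K3) and Proposition \ref{propRF}, $M$ satisfies (D) and (R). The same proposition gives $F(\sO)=M(\sO)$ for every geometric valuation ring, and identifies $s_\sO$ with the pullback to the closed point. So $a\mapsto(x^*a)_x$ is a natural morphism $F\to F_M$. It is bijective on fields. By (K2), applied to its kernel and cokernel, it is an isomorphism.
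\end{proof}

\begin{corollary}\label{corHI}
The sheaf $F_M$ is homotopy invariant if and only if, for all $K$, every element of $M(K(t))$ has a reduced modulus on $\P^1_K$.
\end{corollary}

\begin{proof}
Let $C\subset\P^1_K$ be a dense affine open subset with reduced complement $\fm$. If $f\equiv1$ modulo $\fm_L$ is not constant, its fibres over $\P^1\setminus\{1\}$ form a homotopy in $C_L$ between its zeros and its poles. So the condition is necessary.

Conversely, under this condition any $b\in F_M(\A^1_K)$ has modulus $[\infty]$, by \ref{symbols}. The generic point and the origin have the same class in $\Pic(\P^1_{K(t)},\infty)$, so $b$ is constant. Taking $K=k(X)$ and using the injectivity in Proposition \ref{sheaf}, we get $F_M(X\times\A^1)=F_M(X)$.
\end{proof}

\subsection{Relation with reciprocity functors}

Call a reciprocity functor $\sM$ \emph{local} if the stalk $\sM_{C,P}\subset\sM(K(C))$ and the map $s_P$ depend only on the ring $\sO_{C,P}$. Here $C$ is any regular connected one-dimensional scheme of finite type over a field $K$.

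\begin{thm}\label{thmRF}
Let $\sM$ be a reciprocity functor with Mackey functor $M$. Then $F_M$ is the unique reciprocity sheaf that agrees with $\sM$ on fields and on smooth curves. The functor $\RSC\to\RF$ is fully faithful, and its essential image consists of the local reciprocity functors. In characteristic zero it is an equivalence.
\end{thm}

\begin{proof}
Apply Proposition \ref{propRF} to $\sM$ and to $\hat F_M$. The two functors have the same Mackey functor, so they have the same sections and specialization maps on smooth curves. These data determine the action of correspondences \cite[\S1.3]{IR}. Uniqueness follows from Theorem \ref{main}. So does full faithfulness, because $\RF\to\MF$ is faithful.

The functor $\hat F_M$ is local. By \ref{bases}, every ring $\sO_{C,P}$ is also a local ring of a smooth curve, possibly over another field. So a local $\sM$ has the same stalks and specialization maps as $\hat F_M$, and is equal to it. In characteristic zero every such $C$ is smooth.
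\end{proof}

In characteristic zero, $\RF$ is therefore a Grothendieck abelian category, since $\RSC$ is one \cite{KSY2}.

\begin{corollary}\label{corcurve}
Let $F$ be a Nisnevich sheaf with transfers such that $F(X)\to F(k(X))$ is injective for all smooth connected $X$. Then $F$ is a reciprocity sheaf if and only if $\hat F$ satisfies \textup{(MC)}.
\end{corollary}

\begin{proof}
Necessity is (K3). If (MC) holds, then $\hat F$ is a reciprocity functor. Let $M$ be its Mackey functor. By Proposition \ref{propRF} we get a morphism $F\to F_M$, which is injective by hypothesis. Now apply Theorem \ref{isRSC} and (K2).
\end{proof}

\subsection{Multilinear maps}

\begin{corollary}\label{cormult}
Let $F_1,\dots,F_n,G\in\RSC$. Let $\Phi\colon\prod_iF_i(K)\to G(K)$ be multilinear maps, given for all fields $K$, that commute with restriction and satisfy the projection formula in each variable. Then $\Phi$ comes from a unique morphism
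\[F_1\otimes_{\PST}\dots\otimes_{\PST}F_n\to G.\]
If all the sheaves are homotopy invariant, then $\Phi$ factors through $\mathrm T(\hat F_1,\dots,\hat F_n)$.
\end{corollary}

\begin{proof}
Let $\sO$ be a geometric valuation ring, and write it as a local ring of a smooth curve $C/K$. Given $b_i\in F_i(\sO)$, present each $b_i$ as in \eqref{present}, with independent parameters. By the projection and base change formulas, $\Phi(b_1,\dots,b_n)$ is a signed sum of traces from the finite \'etale algebras $B_1^\pm\otimes\dots\otimes B_n^\pm$. By Lemma \ref{movecurve}(b), the spectra of these algebras map to generic points of $C^n$. The elements whose traces are taken come from $\Phi(\mathrm{pr}_1^*b_1,\dots,\mathrm{pr}_n^*b_n)\in G(K(C^n))$. So Proposition \ref{dvr} shows that $\Phi(b_1,\dots,b_n)$ lies in $G(\sO)$, with value $\Phi(s_\sO b_1,\dots,s_\sO b_n)$.

By Theorem \ref{main}, applying $\Phi$ at each point therefore defines maps
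\[\textstyle\prod_iF_i(X_i)\to G(\prod_iX_i).\]
By the projection and base change formulas they are natural for finite correspondences in each $X_i$. Such a family is the same as a morphism from the tensor product. It is unique because sections of $G$ are determined at generic points.

If all the sheaves are homotopy invariant, the morphism factors through the tensor product in $\HI$. That tensor product restricts to $\mathrm T(\hat F_1,\dots,\hat F_n)$ by \cite[\S5.1]{IR}.
\end{proof}

On the field $k$, this last group is the Somekawa type K-group of \cite{KY}. So in the homotopy invariant case $\Phi$ satisfies the Weil reciprocity relations that define it.

\end{document}
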